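\documentclass[11pt,a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A linear threshold for unit distances and diameters in Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is an absolute constant $C$ such that, for all $d\geq4$ and $n\geq Cd$, every set of $n$ points in $\R^d$ with the largest number of unit distances or of diameters is a Lenz configuration, with one exception. The exception is the diameter problem in $\R^7$, where the published result turns out to be false and where we find the correct maximum. For unit distances in even dimensions $d\geq400$ the exact threshold is $d+4$, and we determine the maximum for every $n$.
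\end{abstract}
\maketitle

\section{Introduction}

\subsection{Unit distances}
Write $u(S)$ for the number of pairs at distance $1$ in a finite set $S\subset\R^d$, and $u_d(n)$ for its maximum over sets of $n$ points. For the recent developments in the plane see \cite{Alon}. Throughout this paper $d\geq4$ and $p=\lfloor d/2\rfloor$, and $t_p(n)$ is the number of edges of the $p$-partite Tur\'an graph on $n$ vertices.

Lenz obtained $t_p(n)$ unit distances by spreading the points over $p$ orthogonal concentric circles of radius $1/\sqrt2$, and Erd\H{o}s \cite{E60} proved that this is asymptotically optimal. For even $d$ he later found the exact value when $n$ is a large multiple of $2d$ \cite{E67}. For odd $d$, Erd\H{o}s and Pach \cite{EP} proved that $u_d(n)=t_p(n)+\Theta(n^{4/3})$. Brass \cite{Brass} and Van Wamelen \cite{Wam} found $u_4(n)$ for all $n$.

Swanepoel \cite{Sw} showed that the extremal sets are Lenz configurations as soon as $n\geq N(d)$, and deduced the value of $u_d(n)$ for even $d$ and such $n$. His argument applies the Erd\H{o}s--Simonovits stability theorem with $p$ classes, and he gives no estimate for $N(d)$. The extensions to regular simplices by Clemen, Dumitrescu and Liu \cite{CDL} and by Clemen and Liu \cite{CL} also fix $d$ and let $n$ grow. We know of no published bound on $N(d)$ for any $d\geq5$.

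\subsection{Diameters}
Let $M_d(n)$ be the largest number of pairs that can realise the diameter of a set of $n$ points in $\R^d$. The main theorem of \cite{Sw} covers this problem too, and leads there to a formula for $M_d(n)$ for each $d\geq4$ and large $n$. Kupavskii \cite{Kup} showed that $n\geq52$ suffices when $d=4$.

One case of \cite{Sw} needs correction. If all distances between two sets equal $1$, then the sets lie on orthogonal spheres, but contrary to \cite[Lemma~8]{Sw} these spheres need not be concentric. In their work on equilateral triangles, Clemen and Liu \cite{CL} found a nearly extremal configuration in $\R^7$ on three circles with distinct centres. They showed that it is never extremal for triangles. We shall see that for diameters it beats every Lenz configuration.

\section{New results}
Split $\R^d$ into $p$ mutually orthogonal subspaces, all of them planes except that the first has dimension $3$ when $d$ is odd. In the $i$th subspace take the sphere of radius $r_i$ about the origin, where $r_i^2+r_j^2=1$ for $i\neq j$. A translate of a finite subset of the union of these spheres is a \emph{Lenz configuration}. For $d\geq6$ all the radii equal $1/\sqrt2$.

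Next write $\R^d=V_0\oplus V_1\oplus\dots\oplus V_p$ orthogonally, where $V_1,\dots,V_p$ are planes, so that $\dim V_0\leq1$. A \emph{circle system} consists of circles $C_i=\{z_i+v:v\in V_i,\ |v|=r_i\}$, $1\leq i\leq p$, with $z_i\in V_0$ and
\begin{equation}\label{system}
r_i^2+r_j^2+|z_i-z_j|^2=1\qquad(i\neq j).
\end{equation}
Points on different circles are then at distance $1$. If $d=7$ and $z_1,z_2,z_3$ are distinct, a translate of a finite subset of $C_1\cup C_2\cup C_3$ is a \emph{skew configuration}.

A set is \emph{extremal} if it attains $u_d(n)$ or $M_d(n)$, according to the problem considered.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following holds for all $d\geq4$ and $n\geq Cd$. Every extremal set of $n$ points in $\R^d$ for unit distances is a Lenz configuration. The same is true for diameters if $d\neq7$. If $d=7$, every extremal set for diameters is a skew configuration and is not a Lenz configuration.
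\end{theorem}

The linear order is best possible: for $d\geq6$ the $d+1$ vertices of a regular simplex are extremal for both problems and do not form a Lenz configuration. We have not computed $C$. For unit distances in high even dimensions, however, we can find the threshold exactly.

\begin{theorem}\label{exact}
Let $d\geq400$ be even. Every extremal set for unit distances of $n\geq d+4$ points in $\R^d$ is a Lenz configuration. This fails for $n=d+3$.
\end{theorem}

\begin{corollary}\label{coru}
Let $d\geq6$ be even. Suppose that $n\geq Cd$, or that $d\geq400$ and $n\geq d+3$. If $n\equiv r\pmod{2d}$ with $0\leq r<2d$, then
\[u_d(n)=t_p(n)+n-\min\{r,\ p,\ 2d-r\}.\]
\end{corollary}

Trivially $u_d(n)=\binom n2$ for $n\leq d+1$ and $u_d(d+2)=\binom{d+2}2-1$. So in even dimensions $d\geq4$ only finitely many values $u_d(n)$ remain undetermined.

\begin{corollary}\label{corM}
For $n\geq Cd$,
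\begin{align*}
M_4(n)&=t_2(n)+\lceil n/2\rceil+\begin{cases}0&\text{if }n\equiv3\pmod4,\\1&\text{otherwise;}\end{cases}\\
M_5(n)&=t_2(n)+n;\\
M_7(n)&=t_3(n+1)+\begin{cases}1&\text{if }n\equiv1,2,3\pmod6,\\0&\text{otherwise;}\end{cases}\\
M_d(n)&=t_p(n)+p\qquad\text{for even }d\geq6;\\
M_d(n)&=t_p(n)+\lceil n/p\rceil+p-1\qquad\text{for odd }d\geq9.
\end{align*}
\end{corollary}

Apart from $M_7(n)$, the expressions in both corollaries are those of \cite{Sw}, and what is new is their range. The value of $M_7(n)$ exceeds the one stated there by $n/3+O(1)$.

\section{Overview of the paper}
We compare sets of different sizes by a potential: a multiple of the number of points, minus the number of pairs not at distance $1$. Section~\ref{prelim} introduces it, describes the circle systems, and proves the rank inequalities that are our main tool.

Section~\ref{opt} finds the best configurations among those attached to a circle system. The exception in $\R^7$ appears there.

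Section~\ref{stab} proves a stability theorem whose constants do not depend on $d$. The rank inequalities let us split off one circle at a time, with no error term, until the dimension is bounded.

Section~\ref{extremal} deduces Theorem~\ref{main}. Section~\ref{even} proves Theorem~\ref{exact}, using only Section~\ref{prelim}.

The general plan for Theorem~\ref{main} is that of \cite{Sw}. From that paper we quote only facts about circles and $2$-spheres and the optimisation of diameters in dimensions $4$ and $5$. These are not affected by the correction above.

\section{Geometric preliminaries}\label{prelim}
We treat the two problems together. For unit distances every finite set is \emph{admissible}. For diameters the admissible sets are the finite sets of diameter at most $1$. Put $e(S)=\binom{|S|}2-u(S)$. Up to scaling, the extremal sets are the admissible sets of a given size that minimise $e$.

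We say that $x$ \emph{misses} $y$ if $|x-y|\neq1$. In particular $x$ misses itself. For $x\in S$ let $Z(x)$ be the set of points of $S$ missed by $x$, let $s(x)=|Z(x)|$, and let $\bar s$ be the mean of $s$ over $S$. The \emph{miss graph} of $S$ joins distinct points that miss each other, and has $e(S)$ edges.

\subsection{Circles and the potential}
Parts (a) and (b) of the next lemma are elementary. For (a)--(c) see \cite[Lemma~7]{Sw}. Part (d) is due to Erd\H{o}s, Hickerson and Pach \cite{EHP}.

\begin{lemma}\label{low}
Let $T$ be a set of $t\geq1$ points.
\begin{enumerate}
\item[(a)] If $T$ lies on a circle, then $u(T)\leq t$. If the radius is $1/\sqrt2$, each component of the unit distance graph is an inscribed square or a path with at most three vertices.
\item[(b)] Let $T$ lie on a circle and have diameter at most $1$. Then $u(T)\leq t-1$ if $t$ is even, and $u(T)\leq1$ if the radius exceeds $1/\sqrt3$.
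\item[(c)] If $T$ lies on a $2$-sphere of radius $1/\sqrt2$ and has diameter at most $1$, then $u(T)\leq t$.
\item[(d)] A $2$-sphere of radius $1/\sqrt2$ contains sets of $t$ points with $\Omega(t^{4/3})$ unit distances.
\end{enumerate}
\end{lemma}

Let $h(t)$ be the least value of $e$ on admissible sets of $t$ points of a circle of radius $1/\sqrt2$. For unit distances, $h(t)=\binom t2-t$ if $4\mid t$, and $h(t)=\binom t2-t+1$ otherwise. For diameters, $h(t)=\binom t2-1$ when $t\geq2$. The differences $h(t)-h(t-1)$ for $t=1,2,\dots$ are respectively
\[0,0,1,1,4,4,5,5,8,8,9,9,\dots\qquad\text{and}\qquad0,0,2,3,4,5,\dots.\]
In both cases $h$ is convex and
\begin{equation}\label{diff}
t-3\leq h(t)-h(t-1)\leq t-1.
\end{equation}

Given a positive integer $\lambda$, define
\begin{gather*}
\Phi(S)=\lambda|S|-e(S)=\sum_{x\in S}\frac{2\lambda+1-s(x)}2,\\
\varphi=\max_{t\geq0}\,(\lambda t-h(t))\geq\lambda^2/2.
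\end{gather*}
For disjoint sets, $\Phi(S\cup S')\leq\Phi(S)+\Phi(S')$.

Let $L_n$ be a Lenz configuration with $n$ points divided as equally as possible among $p$ concentric circles of radius $1/\sqrt2$, and placed optimally on each. Put $m=\lceil n/p\rceil$ and $\lambda_n=h(m)-h(m-1)$. Each circle of $L_{n-1}$ or $L_n$ carries $m-1$ or $m$ points, and both numbers maximise $\lambda_nt-h(t)$. Hence for $\lambda=\lambda_n$,
\begin{equation}\label{balanced}
\Phi(L_{n-1})=\Phi(L_n)=p\varphi,\qquad n/p-3\leq\lambda<n/p.
\end{equation}

\subsection{Circle systems}
The following two lemmas are essentially contained in \cite{CL}.

\begin{lemma}\label{join}
Let $S_1,\dots,S_p\subset\R^d$ have at least three points each, and let all distances between different sets equal $1$. After translating and renumbering, one of the following holds.
\begin{enumerate}
\item[(i)] There is a circle system with $S_i\subset C_i$ for all $i$.
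\item[(ii)] The dimension $d$ is odd, $S_1$ is not coplanar, and $S_1,\dots,S_p$ lie on the $2$-sphere and the circles of a Lenz configuration, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_i$ be spanned by the differences of points of $S_i$. Expanding the squared distances shows that the $V_i$ are mutually orthogonal. Three points of a sphere are not collinear, so $\dim V_i\geq2$. Let $V_0$ be the orthogonal complement of their sum.

For $j\neq i$, the projection of any point of $S_j$ to the affine hull of $S_i$ is equidistant from the points of $S_i$. The hull contains only one such point; call it $z_i$. Choose the origin so that the $V_i$-component of $z_i$ vanishes for every $i\geq1$. Then the $V_i$-component vanishes on all $S_j$ with $j\neq i$. So $z_j\in V_0$, the set $S_j$ lies on a sphere about $z_j$ in $z_j+V_j$, and \eqref{system} holds. If all of $V_1,\dots,V_p$ are planes we have (i). Otherwise $V_0=\{0\}$ and we have (ii).
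\end{proof}

For a circle system let $\Sigma_i$ be the set of points at distance $1$ from all of $\bigcup_{j\neq i}C_j$. Explicitly,
\begin{equation}\label{sigma}
\Sigma_i=\{x\in V_0\oplus V_i:|x-z_j|^2=1-r_j^2\text{ for all }j\neq i\}\supset C_i.
\end{equation}
Extending a term of \cite{Sw}, we call a translate of a finite subset of $\bigcup_i\Sigma_i$ a \emph{weak Lenz configuration}. Lenz configurations and skew configurations are examples.

\begin{lemma}\label{types}
Either all finite subsets of $\bigcup_i\Sigma_i$ are Lenz configurations, or the system has one of the following types.
\begin{enumerate}
\item[(A)] $d=7$, the $z_i$ are distinct, and $\Sigma_i=C_i$ for all $i$.
\item[(B)] $d=5$, or $d\geq7$ is odd and all $z_i$ coincide. Each $\Sigma_i$ is a $2$-sphere.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{sigma}, $\Sigma_i$ is a $2$-sphere if $d$ is odd and the $z_j$ with $j\neq i$ coincide, and otherwise $\Sigma_i=C_i$. This settles even $d$ and $d=5$.

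Let $d\geq7$ be odd, and identify $V_0$ with $\R$. For distinct $i,j,k,l$, equation \eqref{system} gives $(z_i-z_k)(z_j-z_l)=0$. So if $p\geq4$, all but at most one of the centres coincide. The same holds for $p=3$ outside type (A). If exactly one centre differs from the rest, say $z_1$, then $\bigcup_i\Sigma_i=\Sigma_1\cup C_2\cup\dots\cup C_p$, whose finite subsets are Lenz configurations.
\end{proof}

\subsection{Rank inequalities}
Let $G(S)$ be the symmetric matrix $(1-|x-y|^2)_{x,y\in S}$. Its diagonal entries equal $1$, and row $x$ has support $Z(x)$. Rank arguments for such matrices are familiar from almost-equidistant sets \cite{KMS}, and the sparsity of low rank matrices with nonzero diagonal is studied in \cite{GRW}. We need bounds with the exact leading constant, and with a gain from independent triples.

Call $S$ \emph{spherical} if it lies on a sphere of radius $1/\sqrt2$. In that case we take the centre as origin. Then $G(S)=(2\langle x,y\rangle)$ has rank at most $d$, unit distance means orthogonality, and rows are linearly independent exactly when the corresponding vectors are.

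\begin{lemma}\label{matrix}
The rank of $G(S)$ is at most $d+2$. If two rows $x\neq y$ are proportional, then $|x-y|=\sqrt2$ and $S$ lies on the sphere with diameter $xy$; in particular no three rows are proportional. If $S$ is not spherical, any three or fewer rows are linearly independent.
\end{lemma}

\begin{proof}
Put $\hat x=(x,1,|x|^2)\in\R^{d+2}$ and
\[\beta\bigl((x,a,b),(y,a',b')\bigr)=2\langle x,y\rangle+aa'-ab'-a'b.\]
Then $\beta(\hat x,\hat y)=1-|x-y|^2$, which bounds the rank.

If rows $x$ and $y$ are proportional, their principal $2\times2$ minor vanishes. So $|x-y|^2=2$ and the rows sum to zero. This says that $|z-x|^2+|z-y|^2=|x-y|^2$ for all $z\in S$.

Any three vectors $\hat x$ are independent, since a paraboloid of revolution has no three collinear points. So a dependence among at most three rows gives a vector $f=(c,a,b)\neq0$ in the span of the $\hat x$ with $\beta(f,\hat x)=0$ for all $x\in S$. In particular $\beta(f,f)=0$. If $a=0$, this forces $c=0$, and then $\beta(f,\hat x)=-b\neq0$. We may therefore take $a=1$. Then $b=|c|^2+\frac12$ and $0=\beta(f,\hat x)=\frac12-|x-c|^2$, so $S$ is spherical.
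\end{proof}

Let $a(S)$ be the number of pairs of proportional rows of $G(S)$. Let $\tau(x)$ be the number of $3$-element subsets of $Z(x)$ whose columns are linearly independent.

\begin{lemma}\label{rank}
Let $S\subset\R^d$ have $n\geq1$ points.
\begin{enumerate}
\item[(a)] If $D$ is an integer and $s(x)\leq D$ for all $x$, then
\[2n+\binom{3D}3^{-1}\sum_{x\in S}\tau(x)\leq(D+2)\rank G(S).\]
If $a(S)=0$, then $D+2$ may be replaced by $D+1$.
\item[(b)] $2n\leq(d+2)(\bar s+2)$.
\item[(c)] If $S$ is not spherical and $s(x)\leq\lambda$ for all $x$, then
\[\Phi(S)<(d+4)(\lambda+1)^2/4.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the columns indexed by $I\subset S$ span the column space. A linear combination of rows that vanishes on $I$ is then zero. So every row has a nonzero entry on $I$, and two rows whose only nonzero entry on $I$ is in the same column are proportional. By Lemma~\ref{matrix}, at most $|I|+\min\{|I|,a(S)\}$ points $x$ have $|Z(x)\cap I|=1$. By symmetry, $\sum_x|Z(x)\cap I|=\sum_{v\in I}s(v)$. Hence
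\begin{equation}\label{count}
2n+\#\{x:|Z(x)\cap I|\geq3\}\leq\sum_{v\in I}(s(v)+1)+\min\{|I|,a(S)\}.
\end{equation}
For an ordering of $S$, the \emph{greedy basis} consists of the columns that are not in the span of the earlier ones.

(a) As in the probabilistic proof of the Caro--Wei bound, order $S$ uniformly at random. Let $I$ be the greedy basis. Fix $x$ and a triple $X$ counted by $\tau(x)$. Row $x$ is nonzero on $X$, so there are rows $y,z$ for which the submatrix $\{x,y,z\}\times X$ is nonsingular. The set $Y=Z(x)\cup Z(y)\cup Z(z)$ has at most $3D$ elements. With probability at least $\binom{3D}3^{-1}$ its first three elements are those of $X$. In that event $X\subset I$, because the columns outside $Y$ vanish in rows $x,y,z$.

For fixed $x$ these events are disjoint, since each makes $X$ the first three elements of $Z(x)$. Thus $|Z(x)\cap I|\geq3$ with probability at least $\tau(x)/\binom{3D}3$. Now take expectations in \eqref{count}.

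(b) Order $S$ so that $s(x_1)\leq\dots\leq s(x_n)$. Let $I$ be the greedy basis, $X_j=\{x_1,\dots,x_j\}$ and $I_j=I\cap X_j$. The columns indexed by $I_j$ span the column space of $G(X_j)$. Apply \eqref{count} to $X_j$. Computing $s$ in $S$ instead of $X_j$ only increases it, so
\begin{equation}\label{prefix}
2j\leq\sum_{v\in I_j}(s(v)+1)+\min\{|I_j|,a(X_j)\}.
\end{equation}
Put $w_j=1/(s(x_j)+2)$ and $w_{n+1}=0$. Bound the minimum by $|I_j|$, multiply by $w_j-w_{j+1}\geq0$, and sum over $j$. This gives $2\sum_jw_j\leq|I|\leq d+2$, and Jensen's inequality yields (b).

(c) If $a(X_j)>0$, then $X_j$ lies on a sphere of radius $1/\sqrt2$, and the pairs counted by $a(X_j)$ are antipodal on it. Some point of $S$ lies off this sphere, and it misses a member of each antipodal pair. So $a(X_j)\leq\lambda$ for all $j$.

Now sum \eqref{prefix} in the same way with $w_j=(2\lambda+1-s(x_j))/2$ for $j\leq n$, bounding the minimum by $\lambda$. We obtain
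\[2\Phi(S)\leq\sum_{x_j\in I}w_j(s(x_j)+1)+\lambda w_1\leq(d+2)\frac{(\lambda+1)^2}2+\lambda^2.\qedhere\]
\end{proof}

\section{Optimised Lenz configurations}\label{opt}
Let $e^*(n)$ be the least value of $e$ on admissible weak Lenz configurations of $n$ points in $\R^d$. Those that attain it are called \emph{optimised}.

\begin{proposition}\label{optimised}
There is an absolute constant $C_1$ such that the following hold for $n\geq C_1d$.
\begin{enumerate}
\item[(a)] Every optimised configuration is a Lenz configuration, except for diameters in $\R^7$, where it is skew and is not a Lenz configuration.
\item[(b)] For diameters, $\binom n2-e^*(n)$ equals the expression in Corollary~\ref{corM}.
\item[(c)] $e^*(n+1)\leq e^*(n)+n/p+1$.
\end{enumerate}
\end{proposition}

Part (c) follows from the other two. For unit distances, add a point to the least populated of the $p$ spheres. For diameters, note that each expression in Corollary~\ref{corM}, less $t_p(n)$, drops by at most $1$ when $n$ increases by $1$.

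We prove (a) and (b) by cases. Take $\lambda=\lambda_n$, which is large if $C_1$ is. All implied constants in this section are absolute.

\subsection{Even dimensions}
Here (a) is given by Lemma~\ref{types}. For $d\geq6$, convexity of $h$ shows that $L_n$ is optimised. It has $t_p(n)+p$ diameters, or the number of unit distances in Corollary~\ref{coru}, according to the problem. For $d=4$, statement (b) is proved in \cite[Section~5.2.2]{Sw}.

\subsection{Odd dimensions}
Consider a system of type (B). A \emph{pole} is a point at distance $1$ from all the circles. There are at most two poles, and they lie on every $\Sigma_i$. Any other point lies on at most one $\Sigma_i$. A \emph{stray} of a set $S\subset\bigcup_i\Sigma_i$ is a point of $S$ in some $\Sigma_i\setminus C_i$ that is not a pole. If only one $\Sigma_i$ has strays, or none has, then $S$ is a Lenz configuration.

A stray on $\Sigma_i$ is at distance $1$ from at most two points of $C_i$. Also, strays on different spheres miss each other. Indeed, if $x\in\Sigma_i$ is at distance $1$ from a point of $\Sigma_j\setminus C_j$, $j\neq i$, then the unit sphere about $x$ contains that point and $C_j$. It therefore contains $\Sigma_j$, whose centre is $z_i$, and this forces $x\in C_i$.

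\begin{lemma}\label{strays}
Take a system of type \textup{(B)}, with $d\geq7$ in the case of diameters. Let $S$ maximise $u$ among the admissible $n$-point subsets of $\bigcup_i\Sigma_i$. If $S$ has strays on two spheres and contains $\nu$ poles, then $\Phi(S)\leq p\varphi+\nu\lambda+O(1)$.
\end{lemma}

\begin{proof}
Let there be $K$ strays, and let $\Sigma_j$ carry the least positive number $k$ of them, so that $k\leq K-k$. As in \cite{Sw}, replace these $k$ points by new points of $C_j$. For diameters, choose the new points in a quarter circle containing $S\cap C_j$, which keeps the set admissible. We lose at most $2k+\binom k2$ unit distances and gain at least $k(K-k)$. So $k\leq K-k\leq(k+3)/2$, whence $K\leq6$.

Let $A_i$ be $S\cap\Sigma_i$ without the poles. If $d\geq7$ and $A_i$ has no strays, then $\Phi(A_i)\leq\varphi$. This leaves at most six sets $A_i$. For these, Lemma~\ref{low}(a),(b) gives $e(A_i)\geq h(|A_i|)-O(1)$, so $\Phi(A_i)\leq\varphi+O(1)$. Add these bounds, together with $\lambda$ for each pole.
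\end{proof}

\subsubsection{Unit distances}
In $L_n$, replace the $m=\lceil n/p\rceil>\lambda$ points of one circle by $m$ points on the corresponding $2$-sphere with at least $4m$ unit distances. This is possible by Lemma~\ref{low}(d), and gives a Lenz configuration with $\Phi\geq p\varphi+3\lambda$. A skew configuration has $\Phi\leq3\varphi+O(1)$ by Lemma~\ref{low}(a). So Lemmas~\ref{types} and~\ref{strays} give (a).

\subsubsection{Diameters}
For $d=5$ our weak Lenz configurations are exactly those of \cite{Sw}. It is proved in \cite[Section~5.4.2]{Sw} that for large $n$ their maximum number of diameters is $t_2(n)+n$, and that only Lenz configurations attain it. This is (a) and (b).

Let $d\geq7$, and leave aside the systems of type (A). Adding a pole to $L_{n-1}$ gives a Lenz configuration with $\Phi=p\varphi+\lambda$. Its number of diameters is
\begin{equation}\label{oddvalue}
t_p(n-1)+n+p-1=t_p(n)+\lceil n/p\rceil+p-1.
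\end{equation}
No Lenz configuration has more. Indeed, if the parts have sizes $n_i$, with $n_1$ points on the $2$-sphere, Lemma~\ref{low}(b),(c) gives
\[u\leq\sum_{i<j}n_in_j+n_1+p-1\leq t_p(n-1)+n+p-1.\]

Now let $S$ be best possible among the configurations under consideration, and suppose it is not a Lenz configuration. Then Lemma~\ref{strays} applies, and since $\Phi(S)\geq p\varphi+\lambda$, the set $S$ contains a pole $w$. It does not contain the other pole, which is at distance $\sqrt2$ from $w$. Two strays on different spheres miss each other, so Lemma~\ref{low}(c) gives
\[u(S)\leq\sum_{i<j}|A_i||A_j|-1+\sum_iu(A_i\cup\{w\})\leq t_p(n-1)+n+p-2.\]
This is less than \eqref{oddvalue}, a contradiction. So (a) and (b) hold for odd $d\geq9$.

\subsection{Diameters in dimension $7$}
It remains to show that the maximum over skew configurations is the value given for $M_7(n)$ in Corollary~\ref{corM}, since that value exceeds \eqref{oddvalue} for large $n$.

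Identify $V_0$ with $\R$ and number the circles so that $z_1<z_3<z_2$. By \eqref{system},
\begin{equation}\label{middle}
2r_3^2=1+2(z_3-z_1)(z_2-z_3)>1.
\end{equation}
Let $C_i$ carry $n_i$ points. We may assume that all $n_i$ are positive, as otherwise $u\leq t_2(n)+n$. If $k$ of the two numbers $n_1,n_2$ are even, Lemma~\ref{low}(a),(b) gives
\begin{equation}\label{skew}
u\leq n_1n_2+(n_1+n_2)(n_3+1)+1-k.
\end{equation}

Equality can be attained whenever all $n_i\geq3$. For $i=1,2$ take a regular $n_i$-gon of diameter $1$ if $n_i$ is odd, and a regular $(n_i+1)$-gon of diameter $1$ with one vertex deleted if $n_i$ is even. This fixes $r_1,r_2\leq1/\sqrt3$. Put
\[z_1=0,\quad z_2=\sqrt{1-r_1^2-r_2^2},\quad z_3=\frac{1-2r_1^2}{2z_2},\quad r_3=\sqrt{1-r_1^2-z_3^2}.\]
Then $0<z_3<z_2$ and \eqref{system} holds, and hence so does \eqref{middle}. On $C_3$ take $n_3$ points of a minor arc with chord $1$, including its ends.

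The right side of \eqref{skew} is at most $t_3(n+1)+1$. It equals this exactly when $n_1,n_2$ are odd and $n_1,n_2,n_3+1$ differ by at most $1$. That can be arranged exactly when $n+1\equiv2,3,4\pmod6$. For $n+1=6j$, $6j+1$ and $6j+5$, the value $t_3(n+1)$ is attained by taking $(n_1,n_2,n_3+1)$ to be
\[(2j+1,2j-1,2j),\qquad(2j+1,2j,2j),\qquad(2j+1,2j+2,2j+2),\]
respectively. This completes the proof of Proposition~\ref{optimised}.

\section{A stability theorem for all dimensions}\label{stab}

\begin{theorem}\label{stability}
For each $\eps\in(0,1/4)$ there is $\lambda_0$ with the following property. Let $d\geq4$ and $\lambda\geq\lambda_0$, and let $S\subset\R^d$ be admissible with $\Phi(S)\geq p\varphi$. Then $S$ has disjoint subsets $S_1,\dots,S_p$, each of size at least $(1-\eps)\lambda$, such that all distances between different subsets equal $1$.
\end{theorem}

The next lemma is the induction step.

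\begin{lemma}\label{peel}
For each $\eps\in(0,1/4)$ there is $d_0\geq6$ with the following property. Let $d,\lambda\geq d_0$, and let $S\subset\R^d$ be admissible, with $\Phi(S)\geq p\varphi$ and $s(x)\leq\lambda+1$ for all $x$. Then $S$ is spherical, and some plane $P$ through the centre satisfies
\[|S\cap P|\geq(1-\eps)\lambda,\qquad\Phi(S\cap P^\perp)\geq\Phi(S)-\varphi.\]
\end{lemma}

\begin{proof}
Asymptotic notation refers to $\min\{d,\lambda\}\to\infty$, uniformly in $S$. Let $n=|S|$.

We first show that most sets $Z(x)$ are almost planar. By Lemma~\ref{rank}(b),
\[\frac{(d-1)\lambda^2}4\leq\Phi(S)=\frac{n(2\lambda+1-\bar s)}2\leq\frac{(d+2)(\bar s+2)(2\lambda+1-\bar s)}4.\]
It follows that $\bar s=(1+o(1))\lambda$ and $n=(1+o(1))d\lambda/2$. Lemma~\ref{rank}(a) with $D=\lambda+1$ now gives $\sum_x\tau(x)=o(n\lambda^3)$. By Markov's inequality, all but $o(n)$ points $x$ satisfy
\begin{equation}\label{typical}
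s(x)=(1+o(1))\lambda,\qquad\tau(x)=o(\lambda^3).
\end{equation}
If $S$ were not spherical, Lemma~\ref{matrix} would give $\tau(x)=\binom{s(x)}3$. So $S$ is spherical.

Let $x$ satisfy \eqref{typical}. The set $Z(x)$ contains at least $s(x)(s(x)-2)$ ordered pairs of independent vectors, and $6\tau(x)$ ordered independent triples. Hence some pair spans a plane that contains all but $o(\lambda)$ points of $Z(x)$.

Next we show that such planes fill up almost all of $\R^d$. Let $P_1,\dots,P_q$ be all the planes through the origin that contain at least $(1-\eps)\lambda$ points of $S$. Put $T_i=S\cap P_i$ and $N_i=S\setminus P_i^\perp$. By the last paragraph the $N_i$ cover all but $o(n)$ points. A point of $N_i$ misses all but at most two points of $T_i$. Counting these pairs gives
\[(|T_i|-2)|N_i|\leq|T_i|(\lambda+1).\]
So $|N_i|\leq(1+o(1))\lambda$, and $q\geq(1-o(1))d/2$.

For $i\neq j$ we have $|T_i\cap T_j|\leq2$. A point of $N_i\cap N_j$ would therefore miss at least $2(1-\eps)\lambda-6>\lambda+1$ points. Thus the $N_i$ are disjoint. Since $T_i\subset N_i$ spans $P_i$, the planes are mutually orthogonal. The orthogonal complement $W$ of their sum has dimension $o(d)$.

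Finally we choose the plane. Put $B_i=N_i\setminus T_i$ and $b_i=|B_i|$. Each point of $B_i$ lies in $P_i\oplus W$ and has a nonzero component in $W$. For $i\neq j$, points of $B_i$ and $B_j$ are orthogonal exactly when their components in $W$ are. Let $c_{ij}$ be the number of nonorthogonal pairs in $B_i\times B_j$, and let $c_i=\sum_{j\neq i}c_{ij}$.

We claim that $c_i\geq2b_i^2$ for some $i$. If not, then every $b_i$ is positive. Choose $y_i\in B_i$ independently and uniformly. The expected number of nonorthogonal pairs among the $y_i$ is
\[\sum_{i<j}\frac{c_{ij}}{b_ib_j}\leq\sum_{i<j}c_{ij}\Bigl(\frac1{2b_i^2}+\frac1{2b_j^2}\Bigr)=\sum_i\frac{c_i}{2b_i^2}<q.\]
By Tur\'an's theorem, for some choice at least $q/3$ of the $y_i$ are mutually orthogonal. Then $\dim W\geq q/3$, which is false. This proves the claim.

Take such an $i$ and write $t=|T_i|$, $b=b_i$. By \eqref{diff}, the number of edges of the miss graph that meet $N_i$ is at least
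\[h(t)+(t-2)b+2b^2\geq h(t)+tb+\binom b2\geq h(t+b).\]
Deleting $N_i$ therefore lowers $\Phi$ by at most $\lambda(t+b)-h(t+b)\leq\varphi$, and we take $P=P_i$.
\end{proof}

In bounded dimension we use two classical results about graphs on $n$ vertices without $K_{p+1}(3)$, the complete $(p+1)$-partite graph with classes of size $3$, for fixed $p$ (see \cite{Bol}). By the Erd\H{o}s--Stone theorem such a graph has at most $t_p(n)+o(n^2)$ edges. By the Erd\H{o}s--Simonovits stability theorem, if it has at least $t_p(n)-o(n^2)$ edges, then it has $p$ disjoint vertex sets of size $n/p+o(n)$ such that each vertex of one set is adjacent to all but $o(n)$ vertices of the others. Unit distance graphs in $\R^d$ contain no $K_{p+1}(3)$, since its classes would span $p+1$ orthogonal planes.

\begin{proof}[Proof of Theorem~\ref{stability}]
Take $d_0$ from Lemma~\ref{peel}. First fix $d<d_0$ and let $\lambda\to\infty$. Then $n=|S|\geq p\lambda/2$, and
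\[(1-o(1))\frac{n^2}{2p}\leq e(S)\leq\lambda n-\frac{p\lambda^2}2=\frac{n^2-(n-p\lambda)^2}{2p}.\]
So $n=(1+o(1))p\lambda$, and the Erd\H{o}s--Simonovits theorem gives sets $S_1,\dots,S_p$ of size $(1+o(1))\lambda$.

For $i=1,\dots,p$ in turn, choose at most $d+2$ points of $S_i$ whose vectors $\hat x$ span those of all of $S_i$. Delete from the later sets every point that misses a chosen point. Only $o(\lambda)$ points are deleted. By bilinearity of $\beta$, all remaining distances between different sets equal $1$. As there are finitely many $d<d_0$, a single $\lambda_0\geq d_0$ serves for all of them.

The same $\lambda_0$ serves for $d\geq d_0$, by induction on $d$. Replace $S$ by a subset that maximises $\Phi$. Then $s(x)\leq\lambda+1$ for all $x$, since otherwise deleting $x$ would increase $\Phi$. Take $P$ from Lemma~\ref{peel}. The set $S\cap P^\perp$ lies in dimension $d-2$ and has potential at least $(p-1)\varphi$, so it contains suitable sets $S_1,\dots,S_{p-1}$. Put $S_p=S\cap P$.
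\end{proof}

\section{Extremal sets are weak Lenz configurations}\label{extremal}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $S$ be extremal with $n\geq Cd$ points, where $C\geq3C_1$ is large, and let $\lambda=\lambda_n$. By \eqref{balanced}, $\Phi(S)\geq p\varphi$ and $\lambda\geq2C-3$. Theorem~\ref{stability} with $\eps=0.01$ gives sets $S_1,\dots,S_p$, to which we apply Lemma~\ref{join}. If case (ii) holds and some circle contains at least $\lambda/2$ points of $S_1$, replace $S_1$ by those points, so that case (i) holds.

A unit sphere meets a circle that it does not contain in at most two points. It meets a $2$-sphere that it does not contain in at most a circle. So in either case, a point that misses one point of $S_i$ misses at least $0.49\lambda$ points of $S_i$ if $i=1$, and at least $0.98\lambda$ if $i\geq2$.

Let $S^*$ consist of the points of $S$ that miss points in at most one of the $S_i$. It contains every $S_i$, so $|S^*|\geq p\lambda/2\geq n/3\geq C_1d$. It is a weak Lenz configuration: use the circle system of case (i), or in case (ii) take for $C_1$ a great circle of the $2$-sphere.

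Let $b=|S\setminus S^*|$. Each of these $b$ points misses at least $1.47\lambda$ points of $S^*$. By Proposition~\ref{optimised}(c) and \eqref{balanced},
\[e^*(n)\geq e(S)\geq e^*(n-b)+1.47\lambda b\geq e^*(n)+(0.47\lambda-4)b.\]
Hence $b=0$. So $S$ is an optimised weak Lenz configuration, and Proposition~\ref{optimised}(a) finishes the proof.
\end{proof}

The values found in Section~\ref{opt} now give Corollary~\ref{corM}, and Corollary~\ref{coru} for $n\geq Cd$.

\section{The exact threshold in even dimensions}\label{even}
This section concerns unit distances, and $d\geq6$ is even.

\subsection{At most $2d$ points}
For $d\leq n\leq2d$ we have $e(L_n)=n-d$.

\begin{lemma}\label{small}
Let $S\subset\R^d$ have $n\geq d+3$ points and $e(S)\leq n-d$. Then $e(S)=n-d$. If $n\geq d+4$, then $S$ is a Lenz configuration.
\end{lemma}

\begin{proof}
The miss graph has at least $d$ components, and $G(S)$ has one diagonal block for each. If $S$ is spherical, the components span orthogonal subspaces, which must be exactly $d$ lines. Both assertions follow.

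Suppose $S$ is not spherical. By Lemma~\ref{matrix}, a component with $k$ points contributes at least $\min\{k,3\}$ to the rank, which is at most $d+2<n$. So one component has at least three points, and the others are exactly $d-1$ single points. Hence $e(S)=n-d$ and the large component is a tree. Since $\R^d$ has no $d+2$ equidistant points, the tree has no three independent vertices. It therefore has at most four vertices, and $n=d+3$.
\end{proof}

The exception for $n=d+3$ does occur. The points at distance $1$ from all vertices of a regular unit simplex with $d-1$ vertices form a circle of radius $\sqrt{d/(2d-2)}>1/\sqrt2$. Add four points of this circle with consecutive distances $1$. The resulting set has $e\leq3$, so it is extremal. It contains $d+1$ points at mutual distance $1$, so it is not a Lenz configuration.

\subsection{Spherical sets}
For $n>2d$ the number $\lambda_n$ has the form $4k$ or $4k+1$ with $k\geq1$. Fix such a $\lambda$. The maximum defining $\varphi$ is attained at $t=\lambda$ or $t=\lambda+1$ respectively, so
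\begin{equation}\label{value}
p\varphi=d\lambda(\lambda+3)/4.
\end{equation}
Every Lenz configuration has $\Phi\leq p\varphi$.

\begin{lemma}\label{add}
Let $L$ be a Lenz configuration with $\Phi(L)=p\varphi$, and let $x\notin L$ miss at most $\lambda$ points of $L$. Then $L\cup\{x\}$ is a Lenz configuration.
\end{lemma}

\begin{proof}
The part of $L$ on each circle $C_i$ has potential $\varphi$, and so has at least $\lambda$ points by \eqref{diff}. Suppose $x$ is on none of the circles. Since $\Sigma_i=C_i$, there are two circles that each have at most two points at distance $1$ from $x$. Hence $2(\lambda-2)\leq\lambda$, and $\lambda=4$.

Each circle now carries $t=4$, $5$ or $6$ points, with $4$, $4$ or $5$ unit distances respectively. This is more than $2t/3$, so by Lemma~\ref{low}(a) each $L\cap C_i$ contains a square $\{\pm v_{2i-1},\pm v_{2i}\}$. As $d>4$, the point $x$ is at distance $1$ from both $v_j$ and $-v_j$ for some $j$. Thus $|x|=1/\sqrt2$.

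It follows that $x$ has exactly two nonzero coordinates in the basis $v_1,\dots,v_d$, and they belong to different circles. Say they are those of $v_1$ and $v_3$. Any point of $L\cap(C_1\cup C_2)$ outside the two squares would be a fifth point missed by $x$, so there is none. Replace $C_1$ and $C_2$ by the circles through $\pm v_1,\pm v_3$ and through $\pm v_2,\pm v_4$.
\end{proof}

We need a theorem of Lov\'asz \cite{Lov}: a graph of maximum degree at most $2j-1$ can be partitioned into $j$ induced subgraphs of maximum degree at most $1$. Its combination with vertex deletion below is taken from Caro and Hansberg \cite{CH}.

\begin{lemma}\label{sphere}
Every spherical set $S\subset\R^d$ with $\Phi(S)\geq p\varphi$ is a Lenz configuration.
\end{lemma}

\begin{proof}
The potential is integer valued, and it is bounded above by Lemma~\ref{rank}(b). It suffices to treat sets $S$ that maximise $\Phi$ among spherical sets, since it then follows that the maximum is $p\varphi$. We use induction on the number of $x\in S$ with $-x\notin S$.

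Suppose there is such an $x$, and let it miss $k$ other points. By maximality $k\leq\lambda$. If $k<\lambda$, adding $-x$ changes $\Phi$ by $\lambda-k-1\geq0$, and $S\cup\{-x\}$ is a Lenz configuration by induction. If $k=\lambda$, induction applies to $S\setminus\{x\}$, and we use Lemma~\ref{add}.

So let $S=R\cup(-R)$, where $R$ has $\ell$ points and no antipodal pair. Then $\Phi(S)=(2\lambda-1)\ell-4e(R)$. A subset of $R$ whose miss graph has maximum degree at most $1$ is linearly independent, so it has at most $d$ points. By Lov\'asz's theorem, among any $i$ points of $R$ there is one that misses at least $2\lfloor(i-1)/d\rfloor$ of the others. Deleting such points one at a time, we see that every $k$-point subset of $R$ has
\[e\geq f(k):=\sum_{i=1}^k2\lfloor(i-1)/d\rfloor.\]
Therefore
\[\Phi(S)\leq\sum_{i=1}^{\ell}\bigl(2\lambda-1-8\lfloor(i-1)/d\rfloor\bigr).\]
Put $j=\lceil\lambda/4\rceil$. The terms are positive for $i\leq jd$ and negative afterwards. The first $jd$ of them sum to $dj(2\lambda+3-4j)$, which equals $p\varphi$ by \eqref{value}. Hence $\ell=jd$ and $e(R)=f(\ell)$. In particular no point of $R$ misses more than $f(\ell)-f(\ell-1)=2j-2$ others.

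Apply Lemma~\ref{rank}(a) to $R$ with $D=2j-1$. Since $a(R)=0$ and the rank is at most $d$, we find that $\tau$ vanishes on $R$. So, within $R$, each $Z(x)$ spans at most a plane. If $x\neq y$ miss each other, then $Z(x)$ and $Z(y)$ both span the plane of $x$ and $y$. Thus the components of the miss graph of $R$ span mutually orthogonal lines and planes. As $d$ is even, $p$ orthogonal planes cover them.
\end{proof}

\subsection{Arbitrary sets}

\begin{proof}[Proof of Theorem~\ref{exact}]
Let $d\geq400$. We show by induction on $n\geq d+4$ that every set $S$ of $n$ points with $e(S)\leq e(L_n)$ is a Lenz configuration. Lemma~\ref{small} covers $n\leq2d$. Let $n>2d$ and $\lambda=\lambda_n$. By \eqref{balanced}, $\Phi(S)\geq p\varphi$ and $n>d\lambda/2$.

Suppose some $x\in S$ misses at least $\lambda$ other points. Then $e(S\setminus\{x\})\leq e(L_n)-\lambda=e(L_{n-1})$, so $S\setminus\{x\}$ is a Lenz configuration by induction. Its potential is at most $p\varphi$ and at least $\Phi(S)$. So it equals $p\varphi$, the point $x$ misses exactly $\lambda$ others, and Lemma~\ref{add} applies.

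We may thus assume that $s(x)\leq\lambda$ for all $x$ and, by Lemma~\ref{sphere}, that $S$ is not spherical. We derive a contradiction.

If $4\leq\lambda\leq96$, then $4(\lambda+1)^2\leq400(\lambda-1)\leq d(\lambda-1)$. Lemma~\ref{rank}(c) gives
\[\Phi(S)<(d+4)(\lambda+1)^2/4\leq d\lambda(\lambda+3)/4=p\varphi,\]
which is false.

If $\lambda\geq97$, Lemma~\ref{rank}(b) gives $\bar s-2>d\lambda/(d+2)-4>0.95\lambda$. By Lemma~\ref{matrix}, $a(S)=0$ and $\tau(x)=\binom{s(x)}3\geq\max\{s(x)-2,0\}^3/6$. By convexity, $\sum_x\tau(x)\geq n(0.95\lambda)^3/6$. Since $\binom{3\lambda}3\leq27\lambda^3/6$, Lemma~\ref{rank}(a) with $D=\lambda$ yields
\[n\Bigl(2+\frac{0.95^3}{27}\Bigr)\leq(d+2)(\lambda+1).\]
Dividing by $d\lambda$ and using $n>d\lambda/2$, we reach the contradiction
\[1.0158<1+\frac{0.95^3}{54}<\Bigl(1+\frac2{400}\Bigr)\Bigl(1+\frac1{97}\Bigr)<1.0154.\]
This completes the induction. The example after Lemma~\ref{small} shows that the statement fails for $n=d+3$.
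\end{proof}

Together with Lemma~\ref{small} for $n=d+3$, this shows that $L_n$ is extremal for all even $d\geq400$ and $n\geq d+3$. That is the remaining case of Corollary~\ref{coru}.

\end{document}
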